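\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,a4wide}

\newtheorem{thr}{Theorem}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{defi}[thr]{Definition}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{q}[thr]{Question}
\newtheorem{claim}{Claim}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title{Regular Tur\'an numbers of odd cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $g$ and $n$, Cambie, de Joannis de Verclos and Kang showed that the largest degree of a $C_g$-free regular graph on $n$ vertices is $2\lfloor n/(g+2)\rfloor$, provided $n$ exceeds a bound of order $g^4$. We determine this degree for all but finitely many pairs $(n,g)$. In particular, for large $g$ the exact threshold for their formula is $(g+2)(g-3)/2$. The main step is to show that a non-bipartite $k$-regular graph on $n$ vertices contains $C_g$ for every large odd $g$ with $2n/k-2<g\le k+1$.
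\end{abstract}

\section{Introduction}\label{sec:intro}

When an odd cycle is forbidden, the densest large graphs are complete bipartite. A regular graph of odd order and positive degree is never bipartite, so for such host graphs the extremal problem has a different answer. The relevant parameter was introduced by Cambie, de Joannis de Verclos and Kang~\cite{CJK}, and independently, in terms of edges, in~\cite{CT,GPTV}.

\begin{defi}
The {\em regular Tur\'an number} $\ex_r(n,H)$ is the largest $k$ for which some $k$-regular graph on $n$ vertices has no subgraph isomorphic to $H$.
\end{defi}

Throughout, $g\ge3$ is odd. If $n<g$, then $\ex_r(n,C_g)=n-1$. If $n\ge g$ is even, then $\ex_r(n,C_g)=n/2$ by Bondy's theorem (Theorem~\ref{thr:Bondy} below). For odd $n$, the following was conjectured by Caro and Tuza~\cite{CT} and proved for large orders in~\cite{CJK}.

\begin{thr}[Cambie, de Joannis de Verclos and Kang~\cite{CJK}]\label{thr:CJK}
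For fixed odd $g\ge3$ and all sufficiently large odd $n$, we have $\ex_r(n,C_g)=2\floor{\frac n{g+2}}$.
\end{thr}

With $g=2\ell-1$, their proof requires $n>\binom{\ell+1}2(2\ell+1)(3\ell-1)$, which is about $\frac3{16}g^4$. They also observed that unions of small cliques violate the formula for some $n$ up to about $g^2/2$. We close this gap, and we also find the value below the threshold.

\begin{thr}\label{thr:main}
For all but finitely many pairs of odd integers $n\ge g\ge3$,
\[
\ex_r(n,C_g)=\begin{cases}
2\floor{\frac{n-3}4}&\mbox{if } g\le n\le 2g-3,\\[3pt]
2\floor{\frac{n-1}6}&\mbox{if } 2g-1\le n\le 3g-4,\\[3pt]
\max\left\{g-3,\ 2\floor{\frac n{g+2}}\right\}&\mbox{if } n\ge 3g-2.
\end{cases}
\]
\end{thr}

\begin{cor}
For every sufficiently large odd $g$ and every odd $n\ge g$, the equality $\ex_r(n,C_g)=2\floor{\frac n{g+2}}$ holds if and only if $n\ge\frac12(g+2)(g-3)$.
\end{cor}

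Theorem~\ref{thr:main} is proved in Section~\ref{sec:allorders}. Most of the work goes into the next statement, which is the subject of Section~\ref{sec:cycles}.

\begin{thr}\label{thr:cycles}
There is an absolute constant $g_0$ such that every non-bipartite $k$-regular graph on $n$ vertices contains $C_g$ for each odd $g\ge g_0$ with
\[
\frac{2n}k-2<g\le k+1.
\]
\end{thr}

Neither inequality can be relaxed, as the balanced blow-ups of $C_{g+2}$ and the clique $K_{g-1}$ show.

The closest earlier result is due to H\"aggkvist~\cite{Hag}, whose work underlies Theorem~\ref{thr:CJK}. He found a $C_g$ in every $2$-connected non-bipartite graph of minimum degree greater than $2n/(g+2)$, under the quartic bound on $n$ above. Yuan and Peng~\cite{YP} treated orders linear in $g$, but for minimum degree above $n/6$. In Theorem~\ref{thr:cycles} the degree may be as small as about $\sqrt{2n}$ while the cycle is longer than the degree. Other developments since~\cite{CJK} keep the forbidden graph fixed. He, Hou, Ma and Xie~\cite{HHMX} determined the minimum number of triangles in large regular graphs of odd order with $2n/5<k<n/2$. Ning, Wang and Xue~\cite{NWX} found asymptotic regular Tur\'an numbers for further $3$-chromatic graphs.

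Our proof draws on two classical arguments. One is the count of the neighbours of a shortest odd cycle by Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}. The other is the method of Bondy and Simonovits~\cite{BS} and Verstra\"ete~\cite{Ver}, which closes paths of prescribed length through a shallow tree. To combine them, we take a shortest odd cycle among those containing a vertex that is not a local cutvertex (compare~\cite{Car}). We show that such a cycle has length at most $g$, and then that it can be lengthened to exactly $g$.

\section{Odd cycles of prescribed length in regular graphs}\label{sec:cycles}

We first collect the known results on paths and cycles that are used here and in Section~\ref{sec:allorders}.

\begin{thr}[Bondy~\cite{Bon}]\label{thr:Bondy}
A graph on $m\ge3$ vertices with minimum degree greater than $m/2$ contains cycles of all lengths from $3$ to $m$.
\end{thr}

\begin{thr}[P\'osa~\cite{Pos}]\label{thr:Posa}
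In a graph on $m\ge3$ vertices with minimum degree at least $(m+t)/2$, every matching of at most $t$ edges lies in a Hamilton cycle.
\end{thr}

\begin{thr}[Jackson~\cite{Jac}]\label{thr:Jackson}
A $2$-connected $k$-regular graph on at most $3k$ vertices is Hamiltonian.
\end{thr}

\begin{thr}[Brandt, Faudree and Goddard~\cite{BFG}]\label{thr:BFG}
For sufficiently large $m$, a $2$-connected non-bipartite graph on $m$ vertices with minimum degree greater than $2m/7$ contains cycles of all lengths from $4$ to its circumference.
\end{thr}

\begin{thr}[Li and Ning~\cite{LN}]\label{thr:LN}
If a $2$-connected graph on $m$ vertices has at least $m/2+d$ vertices of degree at least $d$, then it has a cycle of length at least $2d$.
\end{thr}

\begin{thr}[Gao, Huo and Ma~\cite{GHM}]\label{thr:GHM}
Let $H$ be a connected graph of minimum degree at least $3$ containing a cycle of length $m$, and let $(A,B)$ be a partition of $V(H)$ into nonempty sets. Unless $H$ is bipartite with bipartition $(A,B)$, for every $1\le j<m$ it contains a path of length $j$ with one end in $A$ and the other in $B$.
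\end{thr}

The rest of this section proves Theorem~\ref{thr:cycles}. Fix $r=10^7$ and $\eps=1/r$. We take $g$ sufficiently large, and so $k\ge g-1$ is large too. All implicit constants are absolute.

\subsection{Choosing an odd cycle}

Suppose there is a counterexample. We may assume that it is connected. If it has a cutvertex, replace it by its smallest end-block, and let $c$ be the cutvertex in that block. The block is not bipartite: otherwise, counting its edges from both sides would show that $k$ divides the degree of $c$ in the block, which lies strictly between $0$ and $k$.

Call the resulting graph $G$ and, from now on, let $n$ be its order. Then $G$ is $2$-connected, non-bipartite and $C_g$-free. All its vertices, except $c$ if it exists, have degree $k$, and
\begin{equation}\label{eq:n}
n<\frac{(g+2)k}2\le\frac{(k+3)k}2.
\end{equation}
Two end-blocks share at most one vertex, so if $c$ exists we also have
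\begin{equation}\label{eq:c}
2n\le\frac{(g+2)k}2+1.
\end{equation}

A vertex $v$ is {\em good} if it has degree $k$ and any two of its neighbours are at distance at most $12r$ in $G-v$. All other vertices are {\em bad}.

\begin{claim}\label{cl:bad}
Every vertex has at most $\eps k$ bad neighbours.
\end{claim}

\begin{proof}
Let $y\ne c$ be a bad neighbour of a vertex $x$. Then $y$ has a neighbour $y'$ at distance more than $6r$ from $x$ in $G-y$. Let $B_y$ be the ball of radius $3r-2$ about $y'$ in $G-y$. Since $G-y$ is connected, it contains a shortest path from $y'$ to $x$. The vertices of this path at distances $0,3,\dots,3r-3$ from $y'$ have disjoint closed neighbourhoods in $G-y$. These lie in $B_y$, and all but at most one have at least $k$ vertices. Hence $|B_y|\ge(r-1)k$.

Let $w\neq c$ be another bad neighbour of $x$, with $w'$ and $B_w$ defined likewise. Then $y\notin B_w$, as otherwise $w'$ would be within distance $3r-1$ of $x$ in $G-w$. If $B_y$ and $B_w$ met, we could walk from $y'$ through $B_y\cup B_w$ to $w'$, and on through $w$ to $x$. This walk avoids $y$ and has length at most $6r-2$, which is impossible. So the balls are pairwise disjoint. By~\eqref{eq:n}, the number of bad neighbours of $x$ is at most $1+\frac{k+3}{2(r-1)}\le\eps k$.
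\end{proof}

In particular, good vertices exist. In a $2$-connected non-bipartite graph every vertex lies on an odd cycle. So we may choose a shortest odd cycle
\[
Z=z_1z_2\dots z_L
\]
among those containing a good vertex and, subject to this, one with as many good vertices as possible. Indices are taken modulo $L$, and $d_Z(v)$ is the number of neighbours of $v$ on $Z$. An {\em arc} is a subpath of $Z$. An {\em ear} is a path with distinct ends on $Z$ and no other vertex or edge in $Z$. We write $|Q|$ for the length of a path $Q$.

\begin{claim}\label{cl:ear}
If an ear $Q$ contains a good vertex, then its ends are joined by an arc of length at most $|Q|$ and of the same parity as $|Q|$.
\end{claim}

\begin{proof}
Exactly one of the two arcs between the ends has the parity of $|Q|$. Replacing it by $Q$ gives an odd cycle through a good vertex, and this cycle cannot be shorter than $Z$.
\end{proof}

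Thus no chord of $Z$ has a good end. Moreover, if $w\notin Z$ has neighbours $a,b\in Z$ and one of $w,a,b$ is good, then $a$ and $b$ are joined by an arc of length $2$. It follows that a good vertex $v$ has $d_Z(v)\le3$, and that $d_Z(v)\le2$ if $L\ge5$.

We obtain a contradiction separately for $L\ge0.9g$ and for $L<0.9g$.

\subsection{When the cycle is long}

Suppose that $L\ge0.9g$. Counting the edges from $Z$ to good vertices gives $(L-1)(1-\eps)k\le2n$. This is incompatible with~\eqref{eq:c}, so $G$ is $k$-regular. By~\eqref{eq:n} we have $n\le0.56Lk$.

Let $W_i$ be the set of good vertices outside $Z$ that are adjacent to both $z_{i-1}$ and $z_{i+1}$. These sets are pairwise disjoint, and every good vertex outside $Z$ with two neighbours on $Z$ belongs to one of them. The same count therefore gives $L(1-\eps)k\le n+L+\sum_i|W_i|$, and so
\begin{equation}\label{eq:W}
\sum_i|W_i|\ge0.4Lk.
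\end{equation}
If $W_i\neq\varnothing$, then $z_i$ is good, since otherwise exchanging it for a vertex of $W_i$ would increase the number of good vertices on $Z$. As $|W_i|\le k$, at least $0.4L$ vertices of $Z$ are good.

\begin{claim}\label{cl:count}
We have $L\le g$.
\end{claim}

\begin{proof}
Give each vertex $v$ the weight $d_Z(v)-2$. The total weight is $Lk-2n$. We show that it is at most $0$, which by~\eqref{eq:n} gives $L<g+2$. A vertex of positive weight is either an end of a chord, or a bad vertex outside $Z$ with at least three neighbours on $Z$. Call a vertex of the second kind a {\em hub}.

Let $w$ be a hub. Its neighbours on $Z$ cannot be pairwise joined by arcs of length $2$, so two of them, $a$ and $b$, are joined by an arc $I$ of odd length at most $L-4$. Together with $w$, this arc forms an odd cycle shorter than $Z$. Hence all vertices of $I$ are bad. The complementary arc $J$ contains all good vertices of $Z$, so $|J|\ge10$.

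We assert that there is no path $Q$ of length $2$ or $3$ from $w$ to a vertex $z\in Z$ that contains a good vertex and has its interior outside $Z$. Suppose there is one.
\begin{itemize}
\item If $z\in I$, then the two subpaths of $I$ from $z$ to $a$ and to $b$ have different parities. One of them, with $Q$ and the edge $aw$ or $bw$, forms an odd cycle of length at most $|I|+4<L$.
\item If $z\notin I$, we may assume that the subpath of $J$ from $z$ to $a$ has length at most $|J|/2$. This subpath and its extension along $I$ to $b$ have different parities. One of them, with $Q$ and the edge $aw$ or $bw$, forms an odd cycle of length at most $|J|/2+|I|+4<L$.
\end{itemize}
Both cases contradict the choice of $Z$.

By the assertion, a good neighbour of $w$ outside $Z$ has no neighbour on $Z$, so it has weight $-2$, and it is adjacent to no other hub. By Claim~\ref{cl:ear}, $w$ has at most two good neighbours on $Z$. So $w$ has weight at most $\eps k$ and has at least $(1-\eps)k-2$ good neighbours of weight $-2$. The hubs and these neighbours therefore have total weight at most $0$.

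Now consider the chords. Call a vertex of $Z$ {\em inner} if it and its two neighbours along $Z$ are bad, and let $s$ be the number of inner vertices. Every chord forms a shorter odd cycle with an arc of length at least $2$, and all vertices of that arc are bad. By Claim~\ref{cl:bad}, at most $\eps ks$ chords have an inner end. Any other chord joins the two ends of a maximal arc of bad vertices, and this arc contains an inner vertex. So there are at most $(\eps k+1)s$ chords, and the vertices of $Z$ have total weight at most $2(\eps k+1)s$.

On the other hand, an inner vertex $z_i$ has at least $(1-\eps)k$ good neighbours, all outside $Z$. Since $W_{i-1}=W_{i+1}=\varnothing$, each of them has $z_i$ as its only neighbour on $Z$. This gives $(1-\eps)ks$ distinct vertices of weight $-1$, which outweigh the vertices of $Z$.
\end{proof}

As $G$ is $C_g$-free, $D=g-L$ is an even number with $2\le D\le0.1g$. Let $N_i$ be the set of vertices outside $Z$ with a neighbour in $W_i$. If $y\in N_i\cap N_j$ with $i\neq j$, then there is an ear $z_{i-1}wyw'z_{j-1}$ with $w\in W_i$ and $w'\in W_j$. By Claim~\ref{cl:ear}, its ends are within distance $4$ on $Z$. Hence no vertex lies in more than nine of the sets $N_i$, and~\eqref{eq:W} gives
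\[
\sum_i|N_i|\le9n\le13\sum_i|W_i|.
\]
Choose $i$ with $W_i\ne\varnothing$ and $|N_i|\le13|W_i|$.

An edge inside $W_i$ would lie in a triangle through a good vertex, so $W_i$ and $N_i$ are disjoint. The bipartite graph between them has $(k-2)|W_i|$ edges and at most $14|W_i|$ vertices. It therefore has a subgraph of minimum degree at least $(k-2)/14\ge D/2+1$. In this subgraph we greedily find a path of length $D$ with both ends in $W_i$. Substituting this path for $z_i$ turns $Z$ into a cycle of length $g$, a contradiction.

\subsection{When the cycle is short}

Suppose now that $L<0.9g$. We will attach to $Z$ a structure containing paths of all lengths up to $g$ of one parity. First we exclude subgraphs that are almost complete.

\begin{claim}\label{cl:clique}
No nonempty set $Y$ of at most $1.1k$ good vertices induces a subgraph of minimum degree at least $0.99k$.
\end{claim}

\begin{proof}
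Suppose $Y$ is such a set. By Theorem~\ref{thr:Bondy} we have $|Y|<g$. Put $t=g-|Y|$, so that $1\le t\le0.01k$. Each vertex of $Y$ has at least $k+1-|Y|\ge t$ neighbours outside $Y$.

A {\em handle} is a path with both ends in $Y$ and with one, two or three interior vertices, all outside $Y$. Select vertex-disjoint handles one at a time until they have at least $t$ interior vertices in total.

Suppose that this process gets stuck. Then fewer than $t$ vertices outside $Y$ and fewer than $2t$ vertices of $Y$ are in use. Each of the at least $0.97k$ unused vertices $y\in Y$ has an unused neighbour $u_y\notin Y$. As no handle can be added, $y$ is the only unused neighbour of $u_y$ in $Y$. So the vertices $u_y$ are distinct, and each of them other than $c$ has at least $k-1-3t\ge0.96k$ unused neighbours outside $Y$. These sets of neighbours are pairwise disjoint, again because no handle can be added. Thus $n\ge(0.97k-1)\cdot0.96k$, contrary to~\eqref{eq:n}.

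We thus obtain at most $t$ handles with $t+s$ interior vertices, where $s\in\{0,1,2\}$. Delete $s$ unused vertices from $G[Y]$, and make the two ends of each handle adjacent. The resulting graph has minimum degree at least $0.99k-2\ge(|Y|+t)/2$. By Theorem~\ref{thr:Posa}, it has a Hamilton cycle through all the edges that join the ends of a handle. Replacing these edges by the handles gives a $C_g$ in $G$, a contradiction.
\end{proof}

Let $x$ be a good vertex of $Z$. Let $G^\circ$ be the subgraph induced by the good vertices outside $Z$. By Claims~\ref{cl:bad} and~\ref{cl:ear}, the vertex $x$ and every vertex of $G^\circ$ have at least $(1-2\eps)k$ neighbours in $G^\circ$.

\begin{claim}\label{cl:tree}
There are a subgraph $H$ of $G^\circ$, a set $W\subseteq V(H)$, an integer $i=O(\log g)$ and a tree $T$ rooted at $x$ with the following properties.
\begin{enumerate}
\item $H$ is connected, has minimum degree at least $3$, and has a cycle of length at least $g$.
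\item Either $W=V(H)$, or $H$ is bipartite and $W$ is one of its sides.
\item All vertices of $T-x$ lie in $G^\circ$. The set of leaves of $T$ is $W$, they all have depth $i$, and $V(T)\cap V(H)=W$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $T_0=\{x\}$. Given $T_0,\dots,T_{j-1}$, let $U_j$ be the set of vertices of $G^\circ$ with a neighbour in $T_{j-1}$. Build $T_j\subseteq U_j\setminus(T_0\cup\dots\cup T_{j-1})$ greedily: add an eligible vertex as long as there is one with at least $\eps k$ neighbours in $G^\circ$ that have no neighbour in the current $T_j$. Then $|T_j|\le|U_{j+1}|/(\eps k)$. Moreover, every vertex of $U_j\setminus(T_0\cup\dots\cup T_{j-1})$ has at least $(1-3\eps)k$ neighbours in $U_{j+1}$.

Let $i\geq1$ be the first index with $|U_{i+1}|\le(1+\eps)|U_i|$, and put $u=|U_i|$. Since $|U_1|\ge k/2$ and $n\le gk$, we have $i=O(\log g)$. The set $R=T_0\cup\dots\cup T_i$ satisfies
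\[
|R|\le1+\frac{i(1+\eps)u}{\eps k}\le\eps u.
\]
Put $X=U_i\setminus R$ and $Y=U_{i+1}\setminus R$; these sets may overlap. The number of adjacent ordered pairs in $X\times Y$ is at least $(1-3\eps)k|X|-k|R|\ge(1-5\eps)ku$. As $|X|+|Y|\le(2+\eps)u$, it follows that
\begin{equation}\label{eq:leak}
\sum_{v\in X}|N(v)\setminus Y|+\sum_{v\in Y}|N(v)\setminus X|\le11\eps ku.
\end{equation}

Let $H_0$ be the graph on $X\cup Y$ formed by the edges of $G$ inside $X\cap Y$ and those between $X\setminus Y$ and $Y\setminus X$. Every other edge of $G$ that meets $X\cup Y$ is counted in~\eqref{eq:leak}. Hence
\[
2e(H_0)\ge k|X\cup Y|-22\eps ku\ge(1-23\eps)k|X\cup Y|.
\]
Put $\theta=(1-23\eps)k/2$. Choose a subgraph $H$ of $H_0$ of smallest order $m\ge2$ subject to $e(H)\ge\theta(m-1)$. Then $m\ge2\theta$. By minimality, $H$ has minimum degree greater than $\theta$ and is $2$-connected. Also $\sum_{v\in V(H)}(k-d_H(v))\le24\eps km$, so at most $0.001m$ vertices have degree less than $0.995k$ in $H$.

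If $m\le1.1k$, then the remaining vertices contradict Claim~\ref{cl:clique}. So $m>1.1k$, and $0.999m\ge m/2+\lceil0.51k\rceil$. By Theorem~\ref{thr:LN}, $H$ has a cycle of length at least $1.02k\ge g$.

Put $W=V(H)\cap X$. Being connected, $H$ either lies inside $X\cap Y$ or is bipartite with $W$ as one side. Give each vertex of $W$ a parent in $T_{i-1}$, and each vertex of $T_j$ with $1\le j<i$ a parent in $T_{j-1}$. The vertices of $W$ and their ancestors form the required tree.
\end{proof}

Let $T'$ be the minimal subtree of $T$ containing $W$. Its top vertex $x'$ has at least two children in $T'$. Put $F=T'\cup H$. By a {\em $Z$--$F$ path} we mean a path that meets $Z$ only in its first vertex and $F$ only in its last; it may consist of a single vertex.

\begin{claim}\label{cl:links}
There are two disjoint $Z$--$F$ paths of length $O(\log g)$, one of which ends at $x'$.
\end{claim}

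\begin{proof}
The path $P$ from $x$ to $x'$ in $T$ is a $Z$--$F$ path, and all its vertices are good. For $v\in P$, let $v^-$ and $v^+$ be its predecessor and successor on $P$. At the ends, we take $x^-$ to be a neighbour of $x$ on $Z$ and $(x')^+$ to be a child of $x'$ in $T'$. Since $v$ is good, there is a path $Q_v$ of length at most $12r$ from $v^-$ to $v^+$ in $G-v$.

The union $K$ of $P$ and all the paths $Q_v$ has $O(\log g)$ edges. No single vertex $v$ separates $Z$ from $F$ in $K$: we can use $P$ if $v\notin P$, and bypass $v$ along $Q_v$ otherwise. By Menger's theorem, $K$ contains two disjoint $Z$--$F$ paths. They can be obtained by augmenting $P$, so that $x'$ remains an end~\cite{Per}.
\end{proof}

Let $z$ and $z'$ be the first vertices of these two paths, and let $b\ne x'$ be the last vertex of the other path. If $b\in V(H)$, put $A=\{b\}$. Otherwise let $A$ be the set of leaves of $T'$ below $b$. In either case $A$ and $W\setminus A$ are nonempty.

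We check that, for all $j$ of one fixed parity with $1\le j<g$, the graph $H$ contains a path of length $j$ from $A$ to $W\setminus A$.
\begin{itemize}
\item If $W=V(H)$, take $j$ odd. Theorem~\ref{thr:GHM} gives the path unless $(A,W\setminus A)$ is a bipartition of $H$. In that case a subpath of the long cycle will do.
\item If $W\neq V(H)$, then $(A,V(H)\setminus A)$ is not the bipartition of $H$, so Theorem~\ref{thr:GHM} applies. Take $j$ even if $A\subseteq W$, and odd if $b\in V(H)\setminus W$. The end of the path outside $A$ then lies in $W$.
\end{itemize}

Extend such a path from its end in $W\setminus A$ up the tree to $x'$. If $b\notin V(H)$, also extend it from its end in $A$ up the tree to $b$. The two extensions are disjoint, and their lengths do not depend on $j$ because all leaves have the same depth. Adding the paths of Claim~\ref{cl:links}, we obtain an ear from $z$ to $z'$ of length $\ell_0+j$, where $\ell_0=O(\log g)$ is independent of $j$.

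The two arcs between $z$ and $z'$ have different parities. Choose the one whose length $a$ gives $j=g-a-\ell_0$ the required parity. Since $1\le a<0.9g$, we have $1\le j<g$. This arc and the corresponding ear form a $C_g$. This final contradiction proves Theorem~\ref{thr:cycles}.\qed

\section{Regular Tur\'an numbers of odd cycles for all orders}\label{sec:allorders}

The construction in~\cite{CJK} covers the orders $n=(g+2)x+y$ with $0\le y<x$. Near the threshold the remainder can be about $2x$, so we extend it.

\begin{prop}\label{prop:blowup}
Let $M\ge5$ be odd, $x\ge2$ and $n\ge Mx$. Then some $2x$-regular graph on $n$ vertices is a subgraph of a blow-up of $C_M$.
\end{prop}

\begin{proof}
It suffices to find positive integers $n_1,\dots,n_M$ with sum $n$, and integers $e_i$ with
\[
0\le e_i\le n_in_{i+1}\qquad\mbox{and}\qquad e_{i-1}+e_i=2xn_i,
\]
where indices are taken modulo $M$. Indeed, for each $i$ take a bipartite graph with $e_i$ edges and sides of sizes $n_i$ and $n_{i+1}$, such that the degrees on each side differ by at most one. Consecutive graphs can then be glued along their sides of size $n_i$ so that every vertex has degree $2x$.

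For $n=Mx$, take $n_i=x$ and $e_i=x^2$. For $n=Mx+1$ we use the sizes from~\cite{CJK}. Let $n_1,\dots,n_M$ repeat the pattern $x+1,x,x-1,x$ if $M\equiv1\pmod4$, and the pattern $x,x+1,x,x-1$ if $M\equiv3\pmod4$. Put $e_i=n_in_{i+1}$ for $i<M$ and $e_M=n_M(n_1-1)$.

To pass from $n$ to $n+2$, choose $i$ with $n_i+n_{i+1}\ge2x$. Increase both $n_i$ and $n_{i+1}$ by $1$, and increase $e_i$ by $2x$. All the conditions are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
For each fixed $g$, Theorem~\ref{thr:CJK} leaves only finitely many values of $n$. So we may assume that $g$ is large. Let $G$ be a $k$-regular graph of odd order $n\ge g$ with $k>0$. Then $k$ is even and $G$ is not bipartite.

We make two observations. First, if $G$ is $2$-connected and $n\le3k$, then $G$ contains $C_g$ by Theorems~\ref{thr:Jackson} and~\ref{thr:BFG}. Second, if $G$ is connected and $v$ is a cutvertex, then every component of $G-v$ has at least $k+1$ vertices. Indeed, a component with only $k$ vertices would use all the edges at $v$.

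\medskip\noindent
{\em The range $g\le n\le2g-3$.}
For $k=2\floor{\frac{n-3}4}$, take the disjoint union of $k$-regular graphs of orders $(n-1)/2$ and $(n+1)/2$. They exist because $k$ is even and smaller than both orders, and both orders are less than $g$.

Any larger even $k$ satisfies $n\le2k+1$. Then $G$ is $2$-connected by the second observation, and it contains $C_g$ by the first.

\medskip\noindent
{\em The range $2g-1\le n\le3g-4$.}
For $k=2\floor{\frac{n-1}6}$, take the disjoint union of $K_{k+1}$ and a $k$-regular bipartite graph on $n-k-1\ge2k$ vertices. It is $C_g$-free because $k\le g-3$.

Any larger even $k$ satisfies $n\le3k-1$. By the first observation we may assume that $G$ is not $2$-connected. If $G$ is disconnected, then it has two components. The larger one has between $g$ and $2k-2$ vertices, so it contains $C_g$ by Theorem~\ref{thr:Bondy}.

Otherwise $G$ has a cutvertex $v$, and $G-v$ has two components. The larger one has order $m$ with $g-1\le m\le2k-3$, and its minimum degree is at least $k-1\ge(m+1)/2$. If $m\ge g$, then Theorem~\ref{thr:Bondy} applies. If $m=g-1$, then both components have order $g-1$, and one of them contains two neighbours of $v$. By Theorem~\ref{thr:Posa}, applied after making these two adjacent, that component has a Hamilton path between them. With $v$, this path forms a $C_g$.

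\medskip\noindent
{\em The range $n\ge3g-2$.}
The degree $g-3$ is attained by the disjoint union of $K_{g-2}$ and a $(g-3)$-regular bipartite graph. The degree $2\floor{\frac n{g+2}}$ is attained by Proposition~\ref{prop:blowup} with $M=g+2$.

An even $k$ exceeding both values satisfies $k\ge g-1$ and $k>2n/(g+2)$. So $G$ contains $C_g$ by Theorem~\ref{thr:cycles}.
\end{proof}

\section{Conclusion}

Theorem~\ref{thr:main} leaves finitely many pairs $(n,g)$ undecided. Our constant $g_0$ is very large, so these cannot be settled by computation. Some exception to the formula is necessary, since $\ex_r(5,C_3)=2$. We know of no exception to Theorem~\ref{thr:cycles}, however.

\begin{q}
Does Theorem~\ref{thr:cycles} hold with $g_0=3$?
\end{q}

It would also be interesting to replace regularity by a minimum degree condition, which would sharpen H\"aggkvist's theorem in the same way. The main obstacle is Claim~\ref{cl:tree}, whose proof depends on the upper bound on the degrees.

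\begin{q}
Let $g$ be large and odd. Does every $2$-connected non-bipartite graph on $n$ vertices with minimum degree $\delta\ge g-1$ and $\delta>2n/(g+2)$ contain $C_g$?
\end{q}

\end{document}
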